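# Monotonicity and Sharpness of Survival Probabilities for Nonattractive Discrete Time Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katori, Konno and Tanemura proved that the Domany–Kinzel model started from the full configuration converges, and they expressed the limit through survival probabilities. We show that these probabilities increase with both parameters in the region $2p_1-p_2\le 1$, which contains half of the nonattractive parameter set. We also show that the phase transition is sharp there. In high dimensions we obtain a unique sharp transition for the whole nonattractive family.

## 1. INTRODUCTION

The Domany–Kinzel model$^{(1)}$ is the following Markov chain $\xi^A_n$ on subsets of $\mathbf Z$, with $\xi_0^A=A$. Given $\xi_n^A$, sites are occupied at time $n+1$ independently, the site $y$ with probability $f(|\xi_n^A\cap\{y-1,y+1\}|)$, where
$$f(0)=0,\qquad f(1)=p_1,\qquad f(2)=p_2 .$$
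The model is attractive if $p_1\le p_2$. The line $p_1=p_2$ is oriented site percolation, whose critical value we denote by $p_s$. Put $p=(p_1,p_2)$ and
$$\sigma(A,B)=\lim_{n\to\infty}P(\xi^A_{2n}\cap B\ne\emptyset),\qquad \theta(p)=\sigma(\{0\},2\mathbf Z),$$
whenever the limit exists.

Katori, Konno and Tanemura$^{(2)}$ represented the model as site-bond percolation under a signed measure, with weights $\alpha=p_1^2/(2p_1-p_2)$ and $\beta=2-p_2/p_1$. They proved that, for $p_1<1$, $0<p_2<2p_1$ and finite $A\subset2\mathbf Z$,
$$\sigma(2\mathbf Z,A)=\sum_{\emptyset\ne D\subset A}\alpha^{|D|}(1-\alpha)^{|A\setminus D|}\,\sigma(D,2\mathbf Z).\tag{1.1}$$
They later treated other initial laws and proved complete convergence for $p_1$ close to 1.$^{(3)}$ The underlying dualities were developed in (4). It is also known that
$$\text{there is }\hat p<1\text{ such that }\theta(p)>0\text{ for all }p_1\ge\hat p,\ p_2\in[0,1];\tag{1.2}$$
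see (3) and Bramson and Neuhauser.$^{(5)}$

Formula (1.1) does not say when the limit is nonzero, how it depends on $p$, or how fast it is approached. For percolation, monotonicity in the parameter comes from a coupling, and sharpness of the transition is the theorem of Menshikov$^{(6)}$ and Aizenman and Barsky.$^{(7)}$ When $p_2<p_1$ the coupling fails, since an additional particle can suppress offspring. Monotonicity in this case is discussed by Konno,$^{(8)}$ but we know of no proof of monotonicity or sharpness on any open set of nonattractive parameters that meets the phase boundary.

We prove both properties on
$$\Delta=\{p\in[0,1]^2:\ 2p_1-p_2\le1\}.$$
Inequalities between parameters are coordinatewise.

**Theorem 1.** *For $p\in[0,1]^2$ the following are equivalent.*

*(a) $p\in\Delta$.*

*(b) Every process $\eta_n$ that uses at its $t$-th step some parameter $q^{(t)}\le p$ satisfies, for all $n$ and all $A,B\subset\mathbf Z$,*
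$$P(\eta_n^A\cap B\ne\emptyset)\le P_p(\xi_n^A\cap B\neq\emptyset).$$

*In particular, $\sigma(2\mathbf Z,A)$ and $\sigma(D,2\mathbf Z)$ in (1.1) are nondecreasing in $p_1$ and $p_2$ on $\Delta$.*

For $p_2\in[0,1)$ let $\bar p=(1+p_2)/2$, so that $(\bar p,p_2)$ lies on the edge of $\Delta$. Define
$$p_c=p_c(p_2)=\sup\{p_1\in[0,\bar p]:\ \theta(p_1,p_2)=0\}.$$
Our main result is the following.

**Theorem 2.** *Let $p_2\in[0,1)$.*

*(i) If $p_1<p_c$, there are $C,c>0$ such that, for all $n,A,B$,*
$$P(\xi_n^A\cap B\ne\emptyset)\le C\min(|A|,|B|)\,e^{-cn}.\tag{1.3}$$

*(ii) If $p_c<p_1\le\bar p$, then*
$$4\,\sigma(2\mathbf Z,\{0\})\ \ge\ \theta(p)\ \ge\ \tfrac1{16}\min(1-p_2,\ \bar p-p_c)\,(p_1-p_c).$$

*(iii) If $p_1=p_c<\bar p$, then $P(\xi_n^{\{0\}}\ne\emptyset)\ge1/(n+1)$ for all $n$.*

The next theorem shows that these statements apply to an actual arc of nonattractive critical points. Let $p^*=p_se^{(1-p_s)/2}$. Liggett's bound$^{(9)}$ $p_s\le3/4$ gives $p^*<0.85$.

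**Theorem 3.** *The interval $I=(2p^*-1,\ p_s)$ is nonempty. For $p_2\in I$,*
$$p_2<p_s\le p_c(p_2)\le p^*<\bar p .$$
*On $I$ the function $p_c$ is nonincreasing and Lipschitz with constant 3.*

With the numerical value $p_s\approx0.7055$ one has $I\approx(0.635,\,0.7055)$. Published numerical phase diagrams$^{(10)}$ indicate that the critical line stays in $\Delta$ until about $(0.75,0.5)$ and ends near $(0.81,0)$. **In one dimension our results do not cover the part of the critical line outside $\Delta$.** Nor do we decide whether $\theta$ vanishes at $p_c$.

We can, however, treat many entire rays of parameters, in any dimension. Let the neighbours of $y\in\mathbf Z^d$ be the points of $y+\{-1,1\}^d$. A site with $k$ occupied neighbours now becomes occupied with probability
$$f_t(k)=\frac t\beta\{1-(1-\beta)^k\},\qquad t\in[0,1],\quad\beta\in[1,2].\tag{1.4}$$
This is the signed percolation model of (2) in dimension $d$. For $d=1$ it is the ray $p=(t,(2-\beta)t)$. The value $\beta=1$ gives oriented site percolation, with critical value $p_s(d)$. The rules with $\beta>1$ are nonattractive, and $\beta=2$ is the diluted parity rule. Write $\theta(t)$ for the probability of survival from one site.

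**Theorem 4.** *There is $d_0$ with the following property. Suppose that*

*(a) $d=1$ and $\beta\le20/17$, or*

*(b) $\beta<2/(1+p_s(d))$, or*

*(c) $d\ge d_0$, with $\beta\in[1,2]$ arbitrary.*

*Then there is $t_c\in(0,1)$ such that (1.3) holds for every $t<t_c$, $\theta(t)>0$ for every $t\in(t_c,1]$, and $\liminf_{t\downarrow t_c}\theta(t)/(t-t_c)>0$.*

Finally, Harris's inequality for vacancy events extends from the attractive region to $\Delta$.

**Theorem 5.** *Let $d=1$ and $p\in\Delta$. For all $n,A,B,B'$,*
$$P(\xi_n^A\cap(B\cup B')=\emptyset)\ge P(\xi_n^A\cap B=\emptyset)\,P(\xi_n^A\cap B'=\emptyset).$$

The algebraic input of the proofs is the self-duality of (2) and (4). We observe that on $\Delta$ its signs disappear after one step of the dynamics has been averaged out. The idea of deriving sharpness from a harmonic function and its exponential is due to Swart,$^{(11)}$ who used it for contact processes. Campailla and Swart$^{(12)}$ extended it to additive systems. Our harmonic function need not be increasing and all sites are updated at once, so a different supermartingale estimate is needed (Proposition 9).

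Other nonmonotone systems have been compared through duality by Athreya and Swart$^{(13)}$ and by Głuchowski and Menz.$^{(14)}$ Theorems 1 and 5 also have a counterpart in Lovett's inequalities for multilinear forms over finite fields.$^{(15)}$ Inequalities like that of Theorem 5 were examined numerically by Takahashi, Tretyakov and Konno.

## 2. PROOF OF THEOREM 1

In this section and the next, $d$ is arbitrary and $N=2^d$. Write $x\sim y$ for neighbours, and let $k_A(y)$ be the number of neighbours of $y$ in $A$. A *rule* is a map $f:\{0,\dots,N\}\to[0,1]$ with $f(0)=0$. It suffices to consider finite $A$ and $B$: for finite $B$ only a finite part of $A$ matters, and infinite $B$ follow by monotone limits.

A *profile* is a finitely supported function $u:\mathbf Z^d\to[0,1]$. Let $\Pi(u)$ be the random set that contains each $y$ independently with probability $u_y$. For a function $F$ on finite sets put
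$$\bar F(u)=E\,F(\Pi(u)).$$
This is affine in each coordinate $u_y$, and we write $\partial_y$ for the derivative in $u_y$. The transition operator of the rule $f$ is
$$T_fF(A)=\bar F(u^f_A),\qquad u_A^f(y)=f(k_A(y)).$$

Let $b\ge1$. Call a rule $f$ *$b$-regular* if $f\le1/b$ and the following holds. For every $n\ge0$ and finite $B$ there is a random function $w:\mathbf Z^d\to[0,b]$, supported in a fixed finite set, such that
$$P_f(\xi_n^A\cap B=\emptyset)=E\prod_{x\in A}(1-w_x)\qquad\text{for all }A.\tag{2.1}$$
The factors in (2.1) may be negative.

**Lemma 6.** *(i) If $1\le\beta\le2$ and $0\le\alpha\beta^2\le1$, then $f(k)=\alpha\{1-(1-\beta)^k\}$ is $\beta$-regular.*

*(ii) If $d=1$ and $p_1\le p_2\le2p_1$, the rule is 1-regular.*

*Proof.* (i) Put $\lambda=1-\beta\in[-1,0]$. Since $\lambda^k\in[\lambda,1]$, we have $0\le f\le\alpha\beta\le1/\beta$. Let $w$ be finitely supported with values in $[0,\beta]$, and let $D=\Pi(\alpha w)$. Counting the adjacent pairs in $A\times D$ in two ways gives
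$$\prod_y\{1-w_yf(k_A(y))\}=\prod_y\{1-\alpha w_y+\alpha w_y\lambda^{k_A(y)}\}=E\prod_{y\in D}\lambda^{k_A(y)}=E\prod_{x\in A}(1-w'_x),\tag{2.2}$$
where $w'_x=1-\lambda^{k_D(x)}\in[0,\beta]$. The left side equals $E\prod_{y\in\xi_1^A}(1-w_y)$. So (2.1) follows by induction on $n$, starting from $w=1_B$.

(ii) Let each space-time site select both of its neighbours at the previous time with probability $2p_1-p_2$, each one alone with probability $p_2-p_1$, and neither with probability $1-p_2$. Declare it occupied if a selected site is occupied. This constructs the process. Take $w$ to be the indicator of the set of time-0 sites reached from $B$ at time $n$ by following selections. ∎

Let $Q_b$ be the set of profiles bounded by $1/b$. Call $F$ *$b$-good* if $F(\emptyset)=0$ and, on $Q_b$, each $\partial_y\bar F$ is nonnegative and nonincreasing in every coordinate. Positive linear combinations and pointwise limits of $b$-good functions are $b$-good.

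**Lemma 7.** *Let $f$ be $b$-regular and $F_n(A)=P_f(\xi_n^A\cap B\ne\emptyset)$.*

*(i) $F_n$ is $b$-good.*

*(ii) If $g_1,\dots,g_n\le f$ are rules, then $T_{g_1}\cdots T_{g_n}F_0\le F_n$.*

*(iii) If $g$ is a rule with $f\le g\le1/b$, then $T_g^nF_0\ge F_n$.*

*Proof.* By (2.1),
$$\partial_y\bar F_n(u)=E\Big[w_y\prod_{x\ne y}(1-u_xw_x)\Big].\tag{2.3}$$
On $Q_b$ every factor $1-u_xw_x$ lies in $[0,1]$. This proves (i). For $g\le f$, both $u_A^g$ and $u_A^f$ belong to $Q_b$, so
$$T_gF_n(A)=\bar F_n(u_A^g)\le\bar F_n(u_A^f)=F_{n+1}(A).$$
For $f\le g\le 1/b$ the inequality is reversed. Transition operators preserve pointwise inequalities, so (ii) and (iii) follow by induction. ∎

Now we prove Theorem 1. Let $p\in\Delta$. If $p_1\le p_2$, the usual coupling gives $\eta_n^A\subset\xi_n^A$. If $p_2<p_1$, the rule has the form in Lemma 6(i), with $\alpha\beta=p_1$ and $\alpha\beta^2=2p_1-p_2\le1$. Lemma 7(ii) then gives (b).

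Conversely, take $A=\{-2,2\}$, $q^{(1)}=(r,p_2)$ and $q^{(2)}=p$. Then
$$P(0\in\eta_2^A)=2p_1r-(2p_1-p_2)r^2 .$$
If $p\notin\Delta$, the derivative in $r$ is negative at $r=p_1$. So (b) fails for $r$ slightly below $p_1$. ∎

## 3. PROOF OF THEOREM 2

For a given rule put $M_n(A)=E|\xi_n^A|$ and $m_n=M_n(\{0\})$.

**Lemma 8.** *Let $f$ be $b$-regular. Then $M_n$ is $b$-good and $M_{n+1}(A)\le N|A|m_n$. If $m_k<1$ for some $k$, then (1.3) holds.*

*Proof.* The function $M_n(A)=\sum_zP(z\in\xi_n^A)$ is $b$-good by Lemma 7(i). Any $b$-good $F$ has $\partial_x\bar F(0)=F(\{x\})$, and hence
$$\bar F(u)\le\sum_xu_xF(\{x\})\qquad(u\in Q_b).$$
Taking $u=u_A^f$ and using translation invariance, we get
$$M_{n+1}(A)\le m_nM_1(A)\le N|A|m_n,\qquad P(z\in\xi_{n+1}^A)\le m_n .$$
So $P(\xi^A_{n+1}\cap B\ne\emptyset)\le N\min(|A|,|B|)m_n$. Averaging the first inequality over $A=\xi_{k-1}^{\{0\}}$ gives $m_{n+k}\le m_nm_k$. Thus $m_n$ decays exponentially if some $m_k<1$. ∎

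In the opposite case, a small increase of the rule forces survival.

**Proposition 9.** *Let $f$ be $b$-regular with $m_n\ge1$ for all $n$. Let $\kappa,\delta\in(0,1]$, and let $g$ be a rule with*
$$f\le g\le(1-\kappa)/b,\qquad g(k)\ge f(k)+\delta\quad\text{for odd }k .$$
*Then the process with rule $g$ survives from one site with probability at least $\kappa^{N-1}\delta/(2N^2)$.*

*Proof.* **Step 1: a harmonic function.** For $0<z<1$ put
$$\chi_z=\sum_{n\ge0}z^nm_n,\qquad h_z=\chi_z^{-1}\sum_{n\ge0}z^nM_n .$$
Since $1\le m_n\le(n+1)^d$, the sum $\chi_z$ is finite and tends to infinity as $z\uparrow1$. By Lemma 8, $h_z$ is $b$-good and $0\le h_z(A)\le(N+1)|A|$. Moreover $h_z(\{x\})=1$ and
$$zT_fh_z(A)=h_z(A)-|A|/\chi_z .$$
Let $h$ be a pointwise limit along a sequence $z\uparrow1$. As $T_fh_z(A)$ is a finite sum, $h$ is a $b$-good function with
$$T_fh=h,\qquad h(\{x\})=1,\qquad 0\le\partial_y\bar h\le1\ \text{ on }Q_b .$$

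**Step 2: comparison of derivatives.** Fix a site $x$. Let $v$ be a profile bounded by $(1-\kappa)/b$, and let $v^*$ be obtained from $v$ by setting the coordinates at the $N$ neighbours of $x$ to zero. We claim that
$$\kappa^{N-1}\,\partial_y\bar h(v^*)\le\partial_y\bar h(v)\le\partial_y\bar h(v^*)\qquad(y\sim x).\tag{3.1}$$
Indeed, $\partial_y\bar h$ does not depend on the coordinate $y$. In any other coordinate it is an affine function $\phi$ that is nonnegative and nonincreasing on $[0,1/b]$. Hence, for $0\le s\le(1-\kappa)/b$,
$$\phi(0)\ge\phi(s)=(1-bs)\phi(0)+bs\,\phi(1/b)\ge\kappa\,\phi(0).$$
Applying this to the other $N-1$ neighbours of $x$ in turn gives (3.1).

**Step 3: a supermartingale.** Put $\Phi=T_gh$ and $\varepsilon=\kappa^{N-1}\delta/N^2$. We show that
$$T_g\,e^{-\varepsilon\Phi}\le e^{-\varepsilon\Phi}.\tag{3.2}$$
Fix a finite $A$ and let $\xi=\Pi(u)$ with $u=u_A^g$. We reveal $\xi$ one site at a time. Each time, we move the rule at the neighbours of the revealed site one $N$-th of the way from $f$ to $g$.

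Precisely, let $S$ be the set of sites adjacent to the support of $u$, and let $x_1,\dots,x_J$ list the sites adjacent to $S$. This list contains the support of $u$. Let $\mathcal F_j$ be generated by the states of $x_1,\dots,x_j$ in $\xi$. For a finite set $C$ define
$$v_C^j(y)=f(k_C(y))+\frac{\#\{i\le j:\ x_i\sim y\}}{N}\,(g-f)(k_C(y)),\qquad X_j=E[\bar h(v_\xi^j)\mid\mathcal F_j].$$
Then $v_\xi^0=u_\xi^f$ and $v^J_\xi=u_\xi^g$. Therefore
$$X_0=E\,T_fh(\xi)=E\,h(\xi)=\Phi(A),\qquad X_J=\Phi(\xi).$$

Fix $j$, and write $x=x_j$ and $r=u_x$. By independence,
$$X_j-X_{j-1}=G+(1_{\{x\in\xi\}}-r)\,H,$$
where
$$G=E[\bar h(v_\xi^j)-\bar h(v_\xi^{j-1})\mid\mathcal F_{j-1}],\qquad H=E[\bar h(v^j_{\xi\cup\{x\}})-\bar h(v^j_{\xi\setminus\{x\}})\mid\mathcal F_{j-1}].$$
The four profiles appearing here are bounded by $(1-\kappa)/b$, and they agree away from the neighbours of $x$. They therefore have the same $v^*$, which is a function of $\xi\setminus\{x\}$. Put
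$$d_y=\partial_y\bar h(v^*),\qquad K=E\Big[\sum_{y\sim x}d_y\ \Big|\ \mathcal F_{j-1}\Big]\le N .$$
Integrating (3.1) along line segments gives $|H|\le K$ and
$$G\ge\frac{\kappa^{N-1}}N\,E\Big[\sum_{y\sim x}d_y\,(g-f)(k_\xi(y))\ \Big|\ \mathcal F_{j-1}\Big].$$
Given $\xi\setminus\{x\}$, the number $k_\xi(y)$ is odd with probability $r$ or $1-r$. Both are at least $r(1-r)$, so
$$G\ge\frac{\kappa^{N-1}\delta}{N}\,r(1-r)K=\varepsilon Nr(1-r)K .$$
Since $\varepsilon|H|\le1$, and $e^s\le1+s+s^2$ for $|s|\le1$,
$$E[e^{-\varepsilon(X_j-X_{j-1})}\mid\mathcal F_{j-1}]\le\exp\{-\varepsilon G+\varepsilon^2r(1-r)NK\}\le1 .$$
Hence $Ee^{-\varepsilon X_J}\le e^{-\varepsilon X_0}$, which is (3.2).

Finally, $\Phi(\emptyset)=0$, and $\Phi(\{0\})\ge T_fh(\{0\})=1$ because $\bar h$ is nondecreasing on $Q_b$. By (3.2), $P_g(\xi_n^{\{0\}}=\emptyset)\le e^{-\varepsilon}$ for every $n$. Since $1-e^{-\varepsilon}\ge\varepsilon/2$, the proposition follows. ∎

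Now we prove Theorem 2. Suppose first that $p_1<1/2$, and put $\gamma=\max(2p_1,p_2)<1$. Then $f(k)\le\gamma k/2$. So $P(y\in\xi_n^A)$ is at most $\gamma^n$ times the probability that a simple random walk from $y$ is in $A$ at time $n$. This gives (1.3), and it shows that $p_c\ge1/2$.

Let $1/2\le p_1<q_1<\bar p$. By Lemma 6 the rule $(p_1,p_2)$ is $b$-regular with $b=\max(1,2-p_2/p_1)$. Also
$$b\max(q_1,p_2)\le\max(p_2,\ 2q_1-p_2).$$
Proposition 9 with $N=2$ therefore shows that
$$\text{if }m_n(p_1,p_2)\ge1\text{ for all }n,\text{ then }\ \theta(q_1,p_2)\ge\tfrac18\min\{1-p_2,\ 2(\bar p-q_1)\}\,(q_1-p_1).\tag{3.3}$$

If $1/2\le p_1<p_c$, choose $q_1\in(p_1,p_c)$. By Theorem 1, $\theta(q_1,p_2)=0$. By (3.3), some $m_k<1$, and Lemma 8 gives (i).

Suppose that $p_c<\bar p$. For $p_1\in(p_c,\bar p]$ the process survives, so $m_n\ge1$ for all $n$ by Lemma 8. Each $m_n$ is a polynomial in $p_1$, so the same holds at $p_c$. Since $|\xi_n^{\{0\}}|\le n+1$, this proves (iii).

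For (ii), apply (3.3) to the pair $p_c<q_1=(p_c+p_1)/2$. We have $2(\bar p-q_1)\ge\bar p-p_c$, and $\theta(p)\ge\theta(q_1,p_2)$ by Theorem 1. This gives the bound on $\theta$. Here $1/2<p_1\le\bar p<1$ and $p_2>0$, so (1.1) applies. It gives $\sigma(2\mathbf Z,\{0\})=\alpha\theta(p)$, and $\alpha\ge p_1^2\ge1/4$. ∎

## 4. PROOF OF THEOREM 3

Let $d=1$ and $\Delta_0=\{p\in\Delta:\ p_2\le p_1,\ 0<p_1<1\}$. For $p\in\Delta_0$, let $a_x\in\{0,1\}$ be independent with $P(a_x=1)\le1/\beta$. Let $w:\mathbf Z\to[0,\beta]$ be finitely supported. Define $L_y(i)$ as the expectation of
$$\prod_{z=y-2,\,y-4,\dots}\{1-w_zf(a_{z-1}+a_{z+1})\}$$
when $a_{y-1}$ is set equal to $i$. Define $R_y(i)$ symmetrically, using $z=y+2,y+4,\dots$ and $a_{y+1}=i$.

**Lemma 10.** *For every $y$, $\ 0\le L_y(1)\le L_y(0)$ and $0\le R_y(1)\le R_y(0)$.*

*Proof.* All factors are nonnegative, because $\beta p_1\le1$. Far to the left, $L_y(0)=L_y(1)=1$. With $r=P(a_{y-1}=1)$,
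$$\begin{aligned}L_{y+2}(0)&=(1-r)L_y(0)+r(1-w_yp_1)L_y(1),\\ L_{y+2}(1)&=(1-r)(1-w_yp_1)L_y(0)+r(1-w_yp_2)L_y(1).\end{aligned}$$
If $L_y(1)\le L_y(0)$, the difference of these expressions is
$$w_yp_1\{(1-r)L_y(0)-r(\beta-1)L_y(1)\}\ge w_yp_1(1-\beta r)L_y(0)\ge0 .$$
The claim follows by induction and symmetry. ∎

Put $\theta_n=P(\xi_n^{\{0\}}\ne\emptyset)$. We claim that, on $\Delta_0$,
$$2(1-p_1)\frac{\partial\theta_n}{\partial p_2}\le p_1\frac{\partial\theta_n}{\partial p_1}.\tag{4.1}$$
Take $B=[-n,n]\cap\mathbf Z$, so that $\theta_n=T_f^nF_0(\{0\})$. The product rule and (2.3) give, for $k=1,2$,
$$\frac{\partial\theta_n}{\partial p_k}=\sum_{t=0}^{n-1}\sum_yE\Big[1_{\{k_{\xi_t}(y)=k\}}\,w_y\prod_{z\ne y}\{1-w_zf(k_{\xi_t}(z))\}\Big].$$
Here $w$ is the random function in (2.1) for time $n-1-t$, taken independent of $\xi_t$. The terms with $t=0$ vanish for $k=2$ and are nonnegative for $k=1$.

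For $t\ge1$, condition on $w$ and $\xi_{t-1}$. The variables $a_x=1_{\{x\in\xi_t\}}$ are then independent, with means at most $p_1\le1/\beta$. Only $y$ and $z$ with the parity of $t+1$ contribute. Put
$$\ell_i=P(a_{y-1}=i)L_y(i),\qquad r_i=P(a_{y+1}=i)R_y(i).$$
The term for $k=2$ is $w_y\ell_1r_1$, and the term for $k=1$ is $w_y(\ell_0r_1+\ell_1r_0)$. Lemma 10 gives $(1-p_1)\ell_1\le p_1\ell_0$ and $(1-p_1)r_1\le p_1r_0$. This proves (4.1).

Now define
$$\psi(p)=p_2+2\log p_1-2p_1 .$$
Along a level curve of $\psi$ we have $dp_2/dp_1=-2(1-p_1)/p_1$. By (4.1), $\theta_n$ is nondecreasing in $p_1$ along such a curve within $\Delta_0$, and so is $\theta$. Follow the level curve through $p'\in\Delta_0$ in the direction of decreasing $p_1$. It stays in $\Delta_0$ until it meets the diagonal, on which $\psi(s,s)=2\log s-s$ is increasing. Hence
$$p'\in\Delta_0,\quad\psi(p')>2\log p_s-p_s\quad\Longrightarrow\quad\theta(p')>0.\tag{4.2}$$
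Similarly,
$$p,p'\in\Delta_0,\quad p_1\le p_1',\quad\psi(p)\le\psi(p')\quad\Longrightarrow\quad\theta(p)\le\theta(p').\tag{4.3}$$
To see (4.3), stop the curve when it reaches the abscissa $p_1$ or the diagonal, whichever comes first. The point reached is at least $p$, so Theorem 1 applies.

With $x=1-p_s\in(0,1)$,
$$2p^*=2(1-x)e^{x/2}<\frac{4(1-x)}{2-x}\le2-x=1+p_s .$$
So $I$ is nonempty. Let $p_2\in I$. Then $p^*<\bar p$, and $(p^*,p_2)$ satisfies the hypothesis of (4.2). Thus $p_c\le p^*$. For $p_2\le p_1<p_s$, Theorem 1 gives $\theta(p)\le\theta(p_1,p_1)=0$. Thus $p_c\ge p_s$.

Let $p_2'<p_2$ be in $I$. Theorem 1 gives $p_c(p_2)\le p_c(p_2')$. Suppose that $p_c(p_2)<a<a'<p_c(p_2')$. Then $\theta(a,p_2)>0=\theta(a',p_2')$, so $\psi(a',p_2')<\psi(a,p_2)$ by (4.3). Since $a'<0.85$,
$$p_2-p_2'>\int_a^{a'}\frac{2(1-s)}s\,ds\ge\frac{a'-a}3 .$$
This proves the Lipschitz bound. ∎

## 5. PROOF OF THEOREM 4

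For $t\le1/\beta$ the rule $f_t$ is $\beta$-regular by Lemma 6. By Lemma 7, $\theta$ is nondecreasing on $[0,1/\beta]$. Put
$$t_c=\sup\{t\le1/\beta:\ \theta(t)=0\}.$$
Since $f_t(k)\le tk$, we have $t_c\ge1/N$.

For $t<t'<1/\beta$, the rules $f_t$ and $f_{t'}$ satisfy the inequalities of Proposition 9 with $\kappa=1-\beta t'$ and $\delta=(t'-t)/\beta$. As in the proof of Theorem 2, Lemma 8 and Proposition 9 give (1.3) for $t<t_c$. If $t_c<1/\beta$, they also give $m_n\ge1$ at $t_c$, and therefore
$$\theta(t)\ge\frac{(1-\beta t)^{N-1}}{2\beta N^2}\,(t-t_c)\qquad(t_c<t<1/\beta).$$
It remains to show in each case that $\theta>0$ on $[t_1,1]$ for some $t_1<1/\beta$. We begin with (b), which includes $\beta=1$.

**Case (b).** For $k\ge1$ we have $f_t(k)\ge t(2-\beta)$. So the process dominates supercritical oriented site percolation when $t>p_s(d)/(2-\beta)$. By assumption this number is less than $1/\beta$.

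**Case (a), with $\beta>1$.** Put $\rho=2-\beta\in[14/17,1)$ and $t_0=1/\beta\ge0.85>p^*$. Then
$$\psi(t_0,\rho t_0)=2\log t_0-1>2\log p_s-p_s .$$
By (4.2), the process survives for $t=t_0$ and for $t$ slightly below $t_0$. For $t\in[t_0,1]$ set
$$p'(t)=\Big(\frac{\rho t^2}{2t-1},\ \rho t\Big).$$
We have $\rho\le p_1'\le t$ and $2-p_2'/p_1'=1/t$. So $p'(t)\in\Delta_0$, and its rule is $(1/t)$-regular. Lemma 7(iii) shows that $\theta(t)\ge\theta(p'(t))$. Also $p'(t_0)=(t_0,\rho t_0)$, and
$$\frac{d}{dt}\psi(p'(t))=\rho-\frac{4(1-p_1')(1-t)}{t(2t-1)}\ge\frac{14}{17}-\frac{4\cdot\frac3{17}\cdot0.15}{0.85\cdot0.7}>0 .$$
So (4.2) applies to every $p'(t)$.

**Case (c).** We prove survival for all $t\ge1/3$. Start from the origin. The sites $(x_1,n,\dots,n)$ at time $n$ evolve as the one-dimensional model with $p_1=t$. By (1.2), we may therefore assume that $1/3\le t\le\hat p$.

For finite $C\subset\mathbf Z^d$, let $O_d(C)$ be the set of sites with an odd number of neighbours in $C$. Let $C[i]\subset\mathbf Z^{d-1}$ be the slice of $C$ with first coordinate $i$. Then
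$$O_d(C)[i]=O_{d-1}(C[i-1]\,\triangle\,C[i+1]).$$
Applying this just outside the two extreme slices of $C$ shows, by induction on $d$, that $|O_d(C)|\ge2^d$ whenever $C\ne\emptyset$.

Call $(i,n)$ *active* if $\xi_n[i-1]\ne\xi_n[i+1]$. In that case at least $2^{d-1}$ sites of slice $i$ have an odd number of neighbours in $\xi_n$. Each of them is occupied at time $n+1$ with probability in $[t/\beta,t]\subset[1/6,\hat p]$. Given $\xi_n$, the slice $\xi_{n+1}[i]$ therefore equals any prescribed set with probability at most
$$\eta_d=\max(5/6,\hat p)^{2^{d-1}} .$$
The slices are conditionally independent. So both $(i-1,n+1)$ and $(i+1,n+1)$ are active with conditional probability at least $1-2\eta_d$. This event involves only the slices $i-2,i,i+2$ of $\xi_{n+1}$.

A finite-range dependent field of 0s and 1s whose marginals are close enough to 1 dominates independent variables of density $0.9$.$^{(16)}$ We apply this at each time step, conditionally on the past. Since $\eta_d\to0$, for large $d$ the active sites dominate supercritical oriented site percolation started from $(1,0)$. The required size of $d$ does not depend on $t$ or $\beta$. ∎

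## 6. PROOF OF THEOREM 5

If $p_1\le p_2$, this is Harris's inequality. Let $p_2<p_1$, so that $\beta f\le1$. We may assume that $n\ge1$ and that $A,B,B'$ are finite.

Construct each step in two stages. First draw $\zeta_{n+1}=\Pi(\beta u^f_{\xi_n})$. Then obtain $\xi_{n+1}$ by keeping each point of $\zeta_{n+1}$ independently with probability $1/\beta$. Define
$$\Psi_B(C)=P(\zeta_{n+1}\cap B=\emptyset\mid\zeta_n=C)=E\prod_{y\in B}\{1-\beta f(a_{y-1}+a_{y+1})\},$$
where $a$ is the indicator of $\Pi(1_C/\beta)$. By (2.2) with $w=\beta1_B$,
$$\Psi_B(C)=E\prod_{x\in C}(1-w'_x/\beta)=P(\hat B\cap C=\emptyset),\qquad\hat B=\Pi(w'/\beta).\tag{6.1}$$
The law of $\hat B$ does not depend on $C$.

We next show that
$$\Psi_{B\cup B'}\ge\Psi_B\Psi_{B'}.\tag{6.2}$$
Since $\Psi_B$ decreases with $B$, we may take $B$ and $B'$ disjoint. The function $\Psi_B$ factorizes over the maximal progressions of step 2 in $B$. It is thus enough to show $\Psi_V\ge\Psi_{V_1}\Psi_{V_2}$ when a progression $V$ is cut into a left part $V_1$ and a right part $V_2$. The two products share exactly one variable $a_x$, and they are independent given $a_x$. By Lemma 10, both conditional expectations are nonincreasing in $a_x$. They are therefore positively correlated, which proves (6.2).

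Put $Z_n(B)=P(\zeta_n\cap B=\emptyset)$. We claim that $Z_n(B\cup B')\ge Z_n(B)Z_n(B')$ for all finite $B,B'$. This holds for $n=1$, since $\zeta_1$ has a product law. Suppose it holds for $n$, and take $\hat B$ and $\hat B'$ independent. By (6.1) and (6.2),
$$Z_{n+1}(B\cup B')\ge E[\Psi_B(\zeta_n)\Psi_{B'}(\zeta_n)]=E\,Z_n(\hat B\cup\hat B')\ge E\,Z_n(\hat B)\;E\,Z_n(\hat B')=Z_{n+1}(B)Z_{n+1}(B').$$

Finally, $P(\xi_n^A\cap B=\emptyset)=E\,Z_n(\Pi(1_B/\beta))$. For disjoint $B$ and $B'$ the two thinnings are independent, and the theorem follows. The general case follows on replacing $B'$ by $B'\setminus B$. ∎
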